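\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ninv}{\mathcal N_{\mathrm{inv}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Variational Formula\\ for the L\'evy Spin Glass Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the L\'evy spin glass model with tail exponent $1<\alpha<2$. Chen, Kim, and Sen proved that, at every temperature, its limiting free energy is the infimum of a cavity functional over spin distributions obeying a system of invariance equations. We give a short proof of this theorem and of the accompanying invariance principle. The main simplification is a relative entropy bound, which controls the effect of the weak bonds on both the free energy and the Gibbs measure, uniformly over all spin distributions. The proof assumes no result on diluted spin glasses and does not use superadditivity.
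\end{abstract}

\tableofcontents

\section{Introduction}

In the Sherrington-Kirkpatrick model \cite{SK} a spin feels many weak interactions, while in the Viana-Bray model \cite{VB} it feels a few strong ones. The L\'evy spin glass of Cizeau-Bouchaud \cite{CB} has both features. Its couplings have a power-law tail of exponent $\alpha<2$, so that a sparse graph of strong bonds sits inside a complete graph of weak bonds. Janzen-Engel-M\'ezard \cite{JEM} analyzed the model by cutting off the bonds below a level $\eps$ and then letting $\eps$ tend to zero.

On the rigorous side, Starr-Vermesi \cite{SV} studied the dependence of mean-field free energies on the law of the couplings, including infinitely divisible laws. For $1<\alpha<2$, Jagannath-Lopatto \cite{JL} showed that the free energy of the L\'evy model converges. Chen-Kim-Sen \cite{CKS} obtained a range of results on the model. Their main result at general temperature for $1<\alpha<2$ identifies the limit by a variational formula, modeled on Panchenko's formula for diluted systems \cite{P13}. More recently, the M\'ezard-Parisi formula, in which the infimum runs over a different class, was established for diluted models in \cite{OAI,P26b}. These two works are not used below.

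The proof in \cite{CKS} starts from Panchenko's invariance principle, free energy formula, and interpolation bound for the Poissonian Viana-Bray model, and removes the cutoff from each of them. The functionals involved are logarithms and ratios of averages of infinite random products. Their convergence and continuity take up two appendices, which bound all moments of the products, keep the denominators away from zero, and verify uniform integrability of the logarithms.

Our proof avoids this analysis by the following observation. Suppose that a probability measure $G$ is tilted by $e^Y$, where $Y$ is a sum of bonds with independent random signs. The relative entropy of $G$ with respect to the tilted measure is $\ln G(e^Y)-G(Y)$, and the second term has mean zero. Hence \emph{the mean relative entropy equals the mean gain in free energy}, which Jensen's inequality bounds independently of $G$. This one estimate shows that the functionals are well defined, removes the cutoff from them uniformly, and compares the L\'evy model with the diluted one. No denominator has to be estimated. What remains is one coupling and one interpolation, both short enough to be given in full. They yield a closed chain of inequalities, from which the existence of the limit follows together with its value.

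These last two steps follow known strategies. The cavity argument is that of Aizenman-Sims-Starr \cite{ASS} in the form developed by Panchenko \cite{P13}, to whom the perturbation and the passage from invariance to additivity are also due. Versions of the elementary comparison tools in Section \ref{sec:cavity} can be found in \cite{SV,P26a}. The interpolation is that of Franz-Leone \cite{FL} and Panchenko-Talagrand \cite{PT}, and the concentration argument comes from \cite{JL}. Our contribution is the entropy treatment of the cutoff and the short complete proof that it permits.

\section{Main Results}

Fix $1<\alpha<2$ and $\beta>0$, and set
\[
\mu(dx)=\frac{\alpha\,dx}{2|x|^{1+\alpha}},\qquad x\neq0.
\]
Let $(J_{ij})_{i<j}$ be independent copies of $J=N^{-1/\alpha}X$, where the Pareto variable $X$ has law $\mu$ restricted to $\{|x|\ge1\}$. Thus the law of $J$ is $\mu/N$ restricted to $\{|x|\ge N^{-1/\alpha}\}$. The free energy of the L\'evy model is
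\[
F_N=\frac1N\ln Z_N,\qquad Z_N=\sum_{\tau\in\{-1,1\}^N}\exp\Bigl(\beta\sum_{i<j}J_{ij}\tau_i\tau_j\Bigr).
\]
We write $[N]=\{1,\ldots,N\}$ and let $\pi(a)$ denote a Poisson variable of mean $a$. Newly introduced random variables are independent of all others unless a coupling is specified.

\subsection{Spin Distributions}

Let $\cS$ be the set of measurable functions $\sigma:[0,1]^4\to\{-1,1\}$. Each $\sigma\in\cS$ generates an array $s_i^l=\sigma(w,u_l,v_i,x_{i,l})$, $i,l\ge1$, where all the arguments are i.i.d.\ uniform on $[0,1]$. Convergence in $\cS$ means convergence of the finite-dimensional distributions of these arrays. The Aldous-Hoover theorem \cite{Aldous,Hoover} states that every $\{-1,1\}$-valued infinite array whose law is invariant under finite permutations of rows and of columns has the law of such an array. In particular, $\cS$ is sequentially compact.

For $\eps>0$, put $\gamma=\eps^{-\alpha}$ and let $g$ have law $\mu/\gamma$ restricted to $\{|x|\ge\eps\}$. Note that $g$ is symmetric and integrable. With $g_k$ copies of $g$ and $I,I',I_k$ uniform on $[N]$, we call the random functions
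\[
\beta g\,\tau_I\tau_{I'},\qquad h(\tau)=\beta\sum_{k\le\pi(\gamma)}g_k\tau_{I_k},\qquad \ln\cosh h(\tau)
\]
a \emph{bond}, a \emph{field}, and a \emph{star}, respectively. Fix any positive sequence with
\[
c_N\to\infty,\qquad c_N/N\to0,\qquad c_{N+1}-c_N\to0,
\]
and let $K_N$ be the sum of $\pi(\gamma N/2)$ independent bonds and $\pi(c_N)$ independent stars. The Gibbs measure proportional to $e^{K_N}$ defines the perturbed Poissonian Viana-Bray model. Let $\cM_\eps$ be the set of $\sigma\in\cS$ whose array is a subsequential limit in law of the array $(\tau_i^l)$ of replicas from this measure. Let $\cN$ be the set of all limits of sequences $\sigma_j\in\cM_{\eps_j}$ with $\eps_j\downarrow0$.

\subsection{Invariance Principle and Variational Formula}

Given $\sigma\in\cS$, each spin below, such as $s_i$, $s_{i,k}$, or $\hat s_{1,k}$, stands for $\sigma(w,u,v,x)$ with common $w,u$ and with its own independent pair $(v,x)$. Let $(\delta_i)$ be i.i.d.\ uniform signs. We denote by $\la\cdot\ra$ the expectation in $u$, the $x$'s, and the $\delta$'s. For $\lambda\geq 0$, let $(\xi_{i,k})_{k\ge1}$, $i\ge1$, be Poisson point processes with mean measure $\mu$, and let $(\xi'_k)_{k\ge1}$ be one with mean measure $\lambda\mu/2$, all listed by decreasing modulus. For $n\ge0$, set
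\begin{equation}\label{eq:Y}
Y_{n,\lambda}=\beta\sum_{i\le n}\sum_{k\ge1}\xi_{i,k}\,s_{i,k}\,\delta_i+\beta\sum_{k\ge1}\xi'_k\,\hat s_{1,k}\hat s_{2,k}.
\end{equation}
Convergence of these series, and finiteness of the expectations below, are proved in Section \ref{sec:continuity}. The cavity functional is
\[
Q(\sigma)=\ln2+\e\ln\la e^{Y_{1,0}}\ra-\e\ln\la e^{Y_{0,1}}\ra.
\]
Averaging over $\delta_1$ turns the middle term into $\e\ln\la\cosh(\beta\sum_k\xi_{1,k}s_{1,k})\ra$.

For $1\le n\le m$ and a list $C=(C_1,\ldots,C_q)$ of subsets of $[m]$, define
\[
M_C(\sigma)=\e\prod_{l\le q}\prod_{i\in C_l}s_i^l=\e\prod_{l\le q}\Bigl\la\prod_{i\in C_l}s_i\Bigr\ra,
\qquad
f_l=\prod_{i\in C_l,\,i\le n}\delta_i\prod_{i\in C_l,\,i>n}s_i.
\]
The two expressions for $M_C$ agree because the replicas are independent given $w$ and the $v$'s. Let $\Ninv$ be the set of $\sigma\in\cS$ satisfying the invariance equations
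\begin{equation}\label{eq:inv}
M_C(\sigma)=\e\prod_{l\le q}\frac{\la f_l\,e^{Y_{n,\lambda}}\ra}{\la e^{Y_{n,\lambda}}\ra}
\end{equation}
for all such $n,m,C$ and all $\lambda\ge0$. The following are Theorems 2.6 and 2.7 of \cite{CKS}.

\begin{theorem}[Invariance principle]\label{thm:inv}
We have $\cN\subseteq\Ninv$.
\end{theorem}

\begin{theorem}[Variational formula]\label{thm:main}
For all $1<\alpha<2$, $\beta>0$, and $1\le p<\alpha$,
\[
\lim_{N\to\infty}\frac1N\ln Z_N=\inf_{\sigma\in\cN}Q(\sigma)=\inf_{\sigma\in\Ninv}Q(\sigma)\quad\text{in }L^p.
\]
\end{theorem}

The proof also shows that both infima are attained.

\begin{remark}
In \cite{CKS}, the ratios in \eqref{eq:inv} are written with factors $1+a\tanh y$ in place of $e^{ay}$, where $a=\pm1$. The two forms are equal: $e^{ay}=(1+a\tanh y)\cosh y$, and the product of the hyperbolic cosines is a.s.\ finite and cancels.

The Poissonian model in \cite{CKS} has no loops, and its stars carry an additive constant $\ln2$. Neither convention affects $\cM_\eps$. Indeed, loops are constant functions, and our $\pi(\gamma(N-1)/2)$ remaining bonds can be replaced by $\pi(\gamma N/2)$ of them by \eqref{eq:shift} below. Finally, the arXiv text of \cite{CKS} prints $\pi(\gamma N)$ for the number of bonds and omits $\beta$ from the stars. We read these as misprints, since the normalization above is the one that matches the truncated L\'evy model, the functional $Q$, and \cite{P13}.
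\end{remark}

\subsection{Structure of the Paper}

Section \ref{sec:continuity} proves the entropy bound and deduces that the functionals are continuous and uniformly close to their truncations. Section \ref{sec:cavity} proves Theorem \ref{thm:inv}, and Section \ref{sec:formula} proves Theorem \ref{thm:main}. Appendix \ref{app} extends the latter to regularly varying tails. Besides textbook facts and the Aldous-Hoover theorem, we use only the inequalities of Pinsker and von Bahr-Esseen, stated where they are needed.

\section{Establishing the Continuity of the Functionals}\label{sec:continuity}

For $\eps\ge0$, let $Y^\eps_{n,\lambda}$ be the part of \eqref{eq:Y} coming from the Poisson points of modulus at least $\eps$. Define
\[
\Phi_\eps(\sigma;n,\lambda)=\e\ln\la e^{Y^\eps_{n,\lambda}}\ra,\qquad
\Psi_\eps(\sigma;n,\lambda,C)=\e\prod_{l\le q}\frac{\la f_l\,e^{Y^\eps_{n,\lambda}}\ra}{\la e^{Y^\eps_{n,\lambda}}\ra},
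\]
and $Q_\eps(\sigma)=\ln2+\Phi_\eps(\sigma;1,0)-\Phi_\eps(\sigma;0,1)$. Thus $Q=Q_0$, and \eqref{eq:inv} reads $M_C=\Psi_0$. Put
\[
\kappa(\eps)=\int_{|x|<\eps}\ln\cosh(\beta x)\,\mu(dx).
\]
Since $\ln\cosh y\le\min(|y|,y^2/2)$ and $1<\alpha<2$, we have $\kappa(\infty)<\infty$ and $\kappa(\eps)\to0$ as $\eps\downarrow0$.

\begin{proposition}\label{prop:cont}
For every $\eps\ge0$, the functionals $\Phi_\eps$ and $\Psi_\eps$ are well defined, finite, and continuous on $\cS$. Uniformly in $\sigma$,
\begin{equation}\label{eq:uniform}
0\le\Phi_0-\Phi_\eps\le\Bigl(n+\frac\lambda2\Bigr)\kappa(\eps),\qquad
|\Psi_0-\Psi_\eps|\le q\sqrt{(2n+\lambda)\kappa(\eps)}.
\end{equation}
In particular, $|Q-Q_\eps|\le\kappa(\eps)$.
\end{proposition}

\subsection{An Entropy Bound}

We write $G(f)=\int f\,dG$. Pinsker's inequality \cite[Lemma 2.5]{Tsy} states that two probability measures satisfy $\sup_{|f|\le1}|G(f)-G'(f)|\le\sqrt{2D(G\|G')}$, where $D(G\|G')=G(\ln(dG/dG'))$ is the relative entropy.

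\begin{lemma}\label{lem:entropy}
Let $G$ be a probability measure, let $\phi_k$ be measurable $\{-1,1\}$-valued functions on its space, and let $y_k\ge0$ satisfy $S:=\sum_k\ln\cosh y_k<\infty$. Put $Y=\sum_k\eta_ky_k\phi_k$ for i.i.d.\ uniform signs $\eta_k$. Almost surely, this series converges $G$-a.e.\ and $dG^Y=e^YdG/G(e^Y)$ defines a probability measure. Moreover, $\e|\ln G(e^Y)|\le2(S+\ln2)$ and
\[
0\le\e\ln G(e^Y)\le S,\qquad \e\sup_{|f|\le1}|G^Y(f)-G(f)|\le\sqrt{2S}.
\]
\end{lemma}

\begin{proof}
The assumption gives $\sum_ky_k^2<\infty$. At each point of the space, $Y$ is therefore a Rademacher series converging a.s.\ and in $L^2$, with $\e Y=0$, $\e Y^2=\sum_ky_k^2$, and $\e e^Y\le e^S$. By Fubini's theorem, $G^Y$ is well defined, $\e G(Y)=0$, and $\e G(e^Y)\le e^S$. Since
\[
0\le D(G\|G^Y)=\ln G(e^Y)-G(Y),
\]
Jensen's inequality gives
\[
0\le\e D(G\|G^Y)=\e\ln G(e^Y)\le S.
\]
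The bound on $G^Y-G$ follows from Pinsker's inequality and the concavity of the square root. Finally, $|\ln z|\le2\ln(1+z)-\ln z$ yields $\e|\ln G(e^Y)|\le2\ln(1+e^S)\le 2(S+\ln 2)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cont}}

Given their moduli, the Poisson points have i.i.d.\ uniform signs. Conditioning on everything outside $\la\cdot\ra$ except these signs, we may apply Lemma \ref{lem:entropy} to $\la\cdot\ra$ and $Y_{n,\lambda}$. Here $\e S=(n+\lambda/2)\kappa(\infty)<\infty$, so the functionals with $\eps=0$ are well defined and finite. For $\eps>0$, the sum $Y^\eps_{n,\lambda}$ has finitely many terms, and $|Y^\eps_{n,\lambda}|$ is bounded by $\beta$ times the sum of the moduli of their Poisson points. This bound is integrable because $\alpha>1$.

Next, condition also on the signs of the points of modulus at least $\eps$. Apply the lemma to the measure $\la\cdot\ra$ tilted by $e^{Y^\eps_{n,\lambda}}$ and to the series $Y_{n,\lambda}-Y^\eps_{n,\lambda}$. Now $\e S=(n+\lambda/2)\kappa(\eps)$. Averaging the two displayed conclusions of the lemma gives \eqref{eq:uniform}, where the factor $q$ comes from changing the $q$ ratios in $\Psi_\eps$ one at a time.

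For continuity, let $G_\sigma$ be the law of $(s_i)_{i\ge1}$ under $\la\cdot\ra$. This is a random probability measure on $\{-1,1\}^{\mathbb N}$, and any other sequence of distinct spins gives a random measure with the same distribution. Its marginal on finitely many sites is a linear function of the bounded variables $\la\prod_{i\in A}s_i\ra$, whose joint moments are the numbers $M_C(\sigma)$. Consequently,
\begin{equation}\label{eq:moments}
\text{the moments $M_C(\sigma)$ determine the law of $G_\sigma$},
\end{equation}
and convergence in $\cS$ implies convergence in law of every finite marginal.

Fix $\eps>0$ and condition on the points of modulus at least $\eps$. The logarithm in $\Phi_\eps$ and the product in $\Psi_\eps$ are then bounded continuous functions of one finite marginal, so their conditional expectations are continuous in $\sigma$. The former is dominated by the integrable bound above, and the latter by $1$. Hence $\Phi_\eps$ and $\Psi_\eps$ are continuous, and so are their uniform limits $\Phi_0$ and $\Psi_0$.\qed

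\section{Establishing the Invariance Principle}\label{sec:cavity}

\subsection{The Cavity Coupling}

Fix $\eps>0$. We use two elementary facts. First, for functions $K,K'$ on a finite set and $|f|\le1$, differentiation along the segment from $K$ to $K'$ gives
\begin{equation}\label{eq:sup}
\Bigl|\ln\sum e^K-\ln\sum e^{K'}\Bigr|\le\|K-K'\|_\infty,\qquad |\la f\ra_K-\la f\ra_{K'}|\le2\|K-K'\|_\infty,
\end{equation}
where $\la\cdot\ra_K$ is the average with weights proportional to $e^K$. Second, the total variation distance between the laws of $\pi(a)+1$ and $\pi(a)$ is $\frac12\e|\pi(a)/a-1|\le1/(2\sqrt a)$. By the triangle inequality, any independent nonnegative integer variable $T$ satisfies
\begin{equation}\label{eq:shift}
d_{\mathrm{TV}}\bigl(\pi(a)+T,\pi(a)\bigr)\le\frac{\e T}{2\sqrt a}.
\end{equation}

For $0\le t<N$, let $K_{N,t}$ be the sum of $\pi(\gamma(N-t)/2)$ bonds and $\pi(c_N)$ stars on $[N]$, so that $K_{N,0}=K_N$. Its Gibbs measure defines an element $\sigma_{N,t}\in\cS$: let $w$ generate the disorder, let $u$ generate a Gibbs sample $\tau$, let $v$ generate a uniform site $I\in[N]$, and return $\tau_I$. For this element, $s_i=\tau_{I_i}$ with i.i.d.\ uniform sites $I_i$, and
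\begin{equation}\label{eq:dictionary}
Y^\eps_{n,\lambda}=\sum_{i\le n}\delta_ih_i(\tau)+\bigl(\text{a sum of $\pi(\lambda\gamma/2)$ bonds}\bigr),
\end{equation}
where the $h_i$ are independent fields.

The law of $K_N$ is invariant under permutations of the sites, and a fixed number of sampled sites are distinct with probability $1-o(1)$. Therefore $\cM_\eps$ is exactly the set of limit points of $(\sigma_{N,0})$. By \eqref{eq:shift}, for fixed $t$, the sequences $(\sigma_{N,t})$ and $(\sigma_{N,0})$ have the same limits along the same subsequences.

\begin{lemma}\label{lem:coupling}
Fix $n\ge1$ and write a configuration of $N+n$ spins as $(\tau,\delta)\in\{-1,1\}^N\times\{-1,1\}^n$. Let
\[
K^+(\tau,\delta)=K_{N,n}(\tau)+\sum_{i\le n}\delta_ih_i(\tau).
\]
There is a coupling under which $\e\|K_{N+n}-K^+\|_\infty\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Call the last $n$ sites new. The bonds of $K_{N+n}$ split into independent Poisson families: those within $[N]$, those joining a given new site to $[N]$, and those within the new sites. Their mean numbers are, respectively,
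\[
\frac{\gamma N^2}{2(N+n)}=\frac{\gamma(N-n)}2+O(N^{-1}),\qquad \frac{\gamma N}{N+n}=\gamma+O(N^{-1}),\qquad \frac{\gamma n^2}{2(N+n)}=O(N^{-1}).
\]
Adding or deleting $O(N^{-1})$ bonds on average thus produces the bonds and fields of $K^+$. Next, add or delete $\pi(|c_{N+n}-c_N|)$ stars so that $\pi(c_N)$ remain. In these stars, replace each index that is a new site by a fresh uniform index in $[N]$. On average, $\gamma c_Nn/(N+n)$ indices are replaced. The result has the law of $K^+$.

Since $\ln\cosh$ is $1$-Lipschitz and vanishes at zero, each affected weight $g$ changes the function by at most $2\beta|g|$. The choice of the affected weights is independent of their values, so the expected total change is $O(N^{-1}+|c_{N+n}-c_N|+c_N/N)=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}

Fix $n,m,\lambda,C$. Let $I_1,\ldots,I_m$ be i.i.d.\ uniform on $[N]$, and set
\[
f_l=\prod_{i\in C_l,\,i\le n}\delta_i\prod_{i\in C_l,\,i>n}\tau_{I_i},\qquad \tilde f_l=\prod_{i\in C_l}\tau_{I_i}.
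\]
We claim that, with $\approx$ denoting equality up to $o(1)$ as $N\to\infty$,
\begin{align*}
\Psi_\eps(\sigma_{N,n+\lambda};n,\lambda,C)=\e\prod_{l}\la f_l\ra_{K^+}
&\approx\e\prod_l\la f_l\ra_{K_{N+n}}\approx\e\prod_l\la\tilde f_l\ra_{K_{N+n}}\\
&\approx\e\prod_l\la\tilde f_l\ra_{K^+}\approx M_C(\sigma_{N,0}).
\end{align*}
The equality holds because, by \eqref{eq:dictionary}, $K_{N,n+\lambda}+Y^\eps_{n,\lambda}$ has the law of $K^+$. The first and third approximations follow from Lemma \ref{lem:coupling} and \eqref{eq:sup}. The second uses the symmetry of $K_{N+n}$ among all $N+n$ sites, on the event that $I_1,\ldots,I_m$ are distinct. For the last one, note that $\tilde f_l$ does not involve $\delta$. Summing over $\delta$ replaces $K^+$, up to a constant, by $K_{N,n}+\sum_{i\le n}\ln\cosh h_i$. This function has $\pi(\gamma(N-n)/2)$ bonds and $\pi(c_N)+n$ stars. Since $c_N\to\infty$, by \eqref{eq:shift} it can be coupled to equal $K_N$ with probability $1-o(1)$. This proves the claim.

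Passing to a subsequence and using the continuity of $\Psi_\eps$, we obtain $\Psi_\eps=M_C$ on $\cM_\eps$. Now let $\sigma\in\cN$ be the limit of $\sigma_j\in\cM_{\eps_j}$ with $\eps_j\downarrow0$. By Proposition \ref{prop:cont},
\[
\Psi_0(\sigma)=\lim_j\Psi_0(\sigma_j)=\lim_j\Psi_{\eps_j}(\sigma_j)=\lim_jM_C(\sigma_j)=M_C(\sigma).
\]
This is \eqref{eq:inv}.\qed

\section{Establishing the Variational Formula}\label{sec:formula}

\subsection{Truncation and Concentration of the Free Energy}

Let $F_{N,\eps}=N^{-1}\ln\sum_\tau e^{B_N(\tau)}$, where $B_N$ is the sum of $\pi(\gamma N/2)$ bonds, without stars.

\begin{lemma}\label{lem:compare}
For fixed $\eps>0$, as $N\to\infty$,
\[
-o(1)\le\e F_N-\e F_{N,\eps}\le\frac{\kappa(\eps)}2+o(1).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:entropy} to the Gibbs measure of the couplings with $|J_{ij}|\ge\eps$, using the signs of the remaining couplings. It shows that deleting the latter lowers $\e\ln Z_N$ by an amount between $0$ and $\binom N2\kappa(\eps)/N$.

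After the deletion, and for large $N$, each pair of sites carries a Bernoulli number of copies of $g$ with mean $\theta=\gamma/N$. In $B_N$ it carries a Poisson number with the same mean, and the loops contribute a centered constant. Couple the two numbers so that the Bernoulli one equals $1$ whenever the Poisson one is positive. Their expected distance is then $2(e^{-\theta}-1+\theta)\le\theta^2$. By \eqref{eq:sup}, the expected log partition functions differ by at most $\binom N2\theta^2\beta\e|g|=O(1)$.
\end{proof}

\begin{lemma}\label{lem:conc}
For $1\le p<\alpha$, we have $\e|F_N-\e F_N|^p\to0$.
\end{lemma}

\begin{proof}
We argue as in \cite{JL}. It suffices to treat $2\alpha/(1+\alpha)<p<\alpha$. Reveal the couplings one at a time. By \eqref{eq:sup}, the resulting martingale differences of $\ln Z_N$ satisfy $|\Delta_{ij}|\le\beta(|J_{ij}|+\e|J|)$. The von Bahr-Esseen inequality \cite{vBE} states that $\e|\sum\Delta_{ij}|^p\le2\sum\e|\Delta_{ij}|^p$ for martingale differences and $1\le p\le2$. Hence
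\[
\e|F_N-\e F_N|^p\le(2\beta)^pN^{2-p}\,\e|J|^p=O(N^{2-p-p/\alpha})=o(1).\qedhere
\]
\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{prop:upper}
Every $\sigma\in\Ninv$ satisfies $\limsup_N\e F_N\le Q(\sigma)$.
\end{proposition}

\begin{proof}
We omit $\sigma$ from the notation. First, we show that for $n\ge1$, $n'\ge0$, and $\lambda,\lambda'\ge0$,
\begin{equation}\label{eq:add}
\Phi_0(n+n',\lambda+\lambda')=\Phi_0(n,\lambda)+\Phi_0(n',\lambda').
\end{equation}
Let $\la\cdot\ra'$ be $\la\cdot\ra$ tilted by $e^{Y_{n,\lambda}}$. Build a copy $Y'$ of $Y_{n',\lambda'}$ from new Poisson processes, the signs $(\delta_i)_{i>n}$, and the spins $(s_i)_{i>n}$. By superposition, $Y_{n,\lambda}+Y'$ is a copy of $Y_{n+n',\lambda+\lambda'}$. The left side of \eqref{eq:add} therefore equals $\Phi_0(n,\lambda)+\e\ln\la e^{Y'}\ra'$. The equations \eqref{eq:inv} with all $C_l$ disjoint from $[n]$, together with \eqref{eq:moments}, say that the random law of $(s_i)_{i>n}$ under $\la\cdot\ra'$ is distributed as $G_\sigma$. The signs $(\delta_i)_{i>n}$ remain uniform and independent under $\la\cdot\ra'$. Thus $\e\ln\la e^{Y'}\ra'=\Phi_0(n',\lambda')$, which proves \eqref{eq:add}. Iterating \eqref{eq:add}, and expanding $\Phi_0(1,N)$ in two ways, we obtain
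\begin{equation}\label{eq:linear}
\Phi_0(N,0)=N\Phi_0(1,0),\qquad \Phi_0(0,N)=N\Phi_0(0,1).
\end{equation}

Next, fix $\eps>0$. For $0\le t\le1$, let $L_t$ be the sum of
\[
\pi(t\gamma N/2)\text{ terms }\beta g\,\delta_I\delta_{I'},\qquad
\pi((1-t)\gamma N)\text{ terms }\beta g\,\delta_Is,\qquad
\pi(t\gamma N/2)\text{ terms }\beta g\,ss'.
\]
Every term has its own weight $g$, its own uniform indices $I,I'\in[N]$, and its own spins $s,s'$ generated by $\sigma$. Let $\la\cdot\ra_t$ be $\la\cdot\ra$ tilted by $e^{L_t}$ and put $\varphi(t)=\e\ln\la e^{L_t}\ra$. Then
\[
\varphi(0)=\Phi_\eps(N,0),\qquad \varphi(1)=N\e F_{N,\eps}-N\ln2+\Phi_\eps(0,N).
\]
Adding one term $\beta g\phi$ with $\phi=\pm1$ changes $\ln\la e^{L_t}\ra$ by $\ln\cosh\beta g+\ln(1+\la\phi\ra_t\tanh\beta g)$. By symmetry, the mean of this change over $g$ is
\[
\e\ln\cosh\beta g-\sum_{r=2,4,\ldots}b_r\la\phi\ra_t^r,\qquad b_r=\frac1r\,\e\tanh^r\beta g\ge0,
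\]
where $\sum_rb_r=\e\ln\cosh\beta g<\infty$. We now use $\frac d{da}\e f(\pi(a))=\e[f(\pi(a)+1)-f(\pi(a))]$, valid for $f$ with bounded increments. The constant terms cancel, leaving
\[
\varphi'(t)=-\frac{\gamma N}2\sum_{r=2,4,\ldots}b_r\,\e\bigl[\la\delta_I\delta_{I'}\ra_t^r-2\la\delta_Is\ra_t^r+\la ss'\ra_t^r\bigr].
\]
For $r$ replicas $(u_l,\delta^l)$ from $\la\cdot\ra_t$, set
\[
R=\frac1N\sum_{i\le N}\prod_{l\le r}\delta_i^l,\qquad R'=\int_0^1\prod_{l\le r}\Bigl(\int_0^1\sigma(w,u_l,v,x)\,dx\Bigr)dv.
\]
Averaging over $I,I'$ and over the variables $(v,x)$ of $s$ and $s'$, none of which enter $L_t$, turns the bracket into $\la(R-R')^2\ra_t\ge0$. Hence $\varphi(1)\le\varphi(0)$. With \eqref{eq:uniform} and \eqref{eq:linear}, this gives
\[
\e F_{N,\eps}\le\ln2+\frac{\Phi_\eps(N,0)-\Phi_\eps(0,N)}N\le Q(\sigma)+\frac{\kappa(\eps)}2.
\]
By Lemma \ref{lem:compare}, $\limsup_N\e F_N\le Q(\sigma)+\kappa(\eps)$. Let $\eps\downarrow0$.
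\end{proof}

\subsection{The Lower Bound}

\begin{proposition}\label{prop:lower}
There exists $\sigma_*\in\cN$ such that $Q(\sigma_*)\le\liminf_N\e F_N$.
\end{proposition}

\begin{proof}
Fix $\eps>0$, and put $A_N=\e\ln\sum e^{K_N}$ and $A_N'=\e\ln\sum e^{K_{N,1}}$. By \eqref{eq:dictionary}, and by Lemma \ref{lem:coupling} with $n=1$,
\[
A_N=A_N'+\Phi_\eps(\sigma_{N,1};0,1),\qquad A_{N+1}=A_N'+\ln2+\Phi_\eps(\sigma_{N,1};1,0)+o(1).
\]
Hence $A_{N+1}-A_N=Q_\eps(\sigma_{N,1})+o(1)$. The stars contribute $O(c_N)=o(N)$ to $A_N$, so Ces\`aro averaging and Lemma \ref{lem:compare} yield
\[
\liminf_NQ_\eps(\sigma_{N,1})\le\liminf_N\frac{A_N}N=\liminf_N\e F_{N,\eps}\le\liminf_N\e F_N.
\]
Take a subsequence that realizes the lower limit on the left and along which $\sigma_{N,1}$ converges. Its limit $\sigma_\eps$ lies in $\cM_\eps$, and Proposition \ref{prop:cont} gives $Q(\sigma_\eps)\le\liminf_N\e F_N+\kappa(\eps)$. Let $\sigma_*\in\cN$ be a limit of $\sigma_\eps$ along a sequence $\eps\downarrow0$. The continuity of $Q$ completes the proof.
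\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:upper}, Theorem \ref{thm:inv}, and Proposition \ref{prop:lower} give
\[
\limsup_{N\to\infty}\e F_N\le\inf_{\Ninv}Q\le\inf_{\cN}Q\le Q(\sigma_*)\le\liminf_{N\to\infty}\e F_N.
\]
All these quantities are therefore equal and finite, and $\sigma_*$ attains both infima. Lemma \ref{lem:conc} gives the convergence in $L^p$.\qed

\appendix

\section{Extension to Regularly Varying Tails}\label{app}

As observed in \cite{CKS}, the same limit holds for any symmetric $X$ with $\p(|X|>x)=L(x)x^{-\alpha}$, where $L$ is slowly varying. In this case $J=X/a_N$ with $a_N=\inf\{x>0:N\p(|X|>x)\le1\}$. The law of $J$ entered our proof only through Lemmas \ref{lem:compare} and \ref{lem:conc}, so it is enough to revisit these.

Regular variation and Karamata's theorem \cite[Chapter 2]{Resnick} give $a_N=N^{1/\alpha+o(1)}$, $\e|X|^p<\infty$ for $p<\alpha$, and, for every $\eps>0$,
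\[
N\p(|J|\ge\eps)\to\eps^{-\alpha},\qquad N\e\bigl[|J|;|J|\ge\eps\bigr]\to\gamma\e|g|,\qquad N\e\bigl[J^2;|J|<\eps\bigr]\to\frac{\alpha\eps^{2-\alpha}}{2-\alpha}.
\]
The first two facts suffice for Lemma \ref{lem:conc}. In Lemma \ref{lem:compare}, the third limit shows that deleting the weak couplings lowers $\e F_N$ by an amount between $0$ and $O(\eps^{2-\alpha})+o(1)$. By the first two limits, the conditional law of $J$ given $|J|\ge\eps$ converges to that of $g$, together with its first absolute moment. Hence $J\mathbf 1_{\{|J|\ge\eps\}}$ can be coupled to its Pareto counterpart at $L^1$ distance $o(1/N)$. By \eqref{eq:sup}, this replacement changes the expected truncated free energy by $o(1)$. Lemma \ref{lem:compare} thus holds with $O(\eps^{2-\alpha})$ in place of $\kappa(\eps)/2$, and Theorem \ref{thm:main} follows as before.

\end{document}
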